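\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{trace}}

\title{A short determinantal proof of the S-matrix theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The S-matrix theorem, conjectured by Harwit and Sloane, says that
$\|A^{-1}\|_F\ge 2n(n+1)^{-1}\|A\|_{\max}^{-1}$ for every invertible
$n\times n$ matrix $A$ with nonnegative entries, and that the extremal
matrices are the positive multiples of $S$-matrices. Cheng settled odd orders
in 1987, and Li and Zhang recently settled even orders by two different
methods. We give a short proof of the whole theorem. One inequality, valid for
both parities, reduces the problem to an upper bound for the determinant of
$A^TA$ on the hyperplane of vectors with zero sum. In odd order that bound
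comes from a trace. In even order it comes from the Ehlich--Wojtas determinant
inequality, applied to a matrix with one added row. The proof is
self-contained and needs no machine computation.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

Throughout, $\|A\|_F$ is the Frobenius norm of a real matrix $A$ and
$\|A\|_{\max}$ is the largest absolute value of its entries. We write $\one$
for the vector of $n$ ones and put $J=\one\one^T$. A matrix
$S\in\{0,1\}^{n\times n}$ is called an \emph{$S$-matrix} if
\[
S^TS=\frac{n+1}{4}(I+J).
\]

In their work on masks for spectrometers, Harwit and Sloane conjectured that
no matrix with entries in $[0,1]$ has an inverse of smaller Frobenius norm than
the value given by this Gram matrix [7,10]. Cheng [3] proved this for odd $n$,
together with a slightly weaker bound for even $n$, and Drnov\v{s}ek [4]
reduced both results to the Cauchy--Schwarz inequality and a maximization over
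the cube. Frankel and Urschel [6] reached all even $n\ge1000$ by showing that a
counterexample would be close to a binary matrix.

Two proofs for all even orders appeared in 2026. Li [8] refines the rounding
argument of Frankel and Urschel. That proof treats $n\ge66$ and $n=6$ by
separate estimates, and the other even orders from $4$ to $64$ by an exact
computer calculation. Zhang [12] centers the rows and bounds the pseudoinverse
of the centered matrix. For $n\ge6$ this takes a parity inequality for
projected sign matrices, a second-variation argument that extends it to
fractional matrices, and a spectral variance estimate. The order $n=4$ needs
its own polyhedral analysis, and a decomposition of the inverse then restores
the direction lost in centering.

Both proofs must work to make parity available, since there is no evident
reason for a minimizer of $\|A^{-1}\|_F$ to be binary. We avoid this step by
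passing to a Gram determinant. Such a determinant is convex in each entry, so
it is maximized at a vertex of the cube, where a classical parity bound
applies. This gives the following theorem in full.

\medskip
\noindent\textbf{Theorem 1.1 (S-matrix theorem).}
\emph{Every nonsingular matrix $A\in\mathbb R^{n\times n}$ with nonnegative
entries satisfies
\[
\boxed{\|A^{-1}\|_F\ge\frac{2n}{n+1}\,\|A\|_{\max}^{-1}.}
\]
The two sides are equal exactly when $A$ is a positive multiple of an
$S$-matrix. For even $n$ the inequality is always strict.}
\medskip

Scale $A$ so that $\|A\|_{\max}=1$, and let $\mu$ be the geometric mean of the
eigenvalues of the quadratic form $4\|Ax\|_2^2$ on $\one^\perp$. For $n\ge3$
the proof consists of three steps.
\begin{enumerate}
\item The inequality holds if $\mu\le n+1$. For even $n$ it holds strictly
under the weaker condition $\mu<n+1+1/(n^2-1)$ (Section 3).
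\item For odd $n$, a trace bound gives $\mu\le n+1$ (Section 4).
\item For even $n$, a determinant bound gives $\mu^{n-1}\le2n^{n-1}$, which
implies the condition in the first step (Section 5).
\end{enumerate}

Several ingredients come from earlier work. The determinant inequality of
Section 2 is due to Ehlich [5] and Wojtas [11]. The maximization of convex
quadratic forms over binary matrices follows Drnov\v{s}ek [4]. Separating
$\one$ from $\one^\perp$ is the framework of Zhang [12], whose proof is the
closest to ours. In particular, the case $n=4$ of our Lemma 5.1 is equivalent
to a determinant bound in [12, Section 3.1], obtained there by convexity and an
enumeration of vertices. What we add is the observation that appending a row of
ones gives such a bound in every even order, and a reduction that makes this
bound sufficient. No result of the papers above is assumed.

\section{The Ehlich--Wojtas determinant lemma}

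The next lemma is a rectangular form of Barba's bound [1]. It follows from the
theorem of Ehlich [5] and Wojtas [11]; see also Payne [9]. We include their
induction, in a condensed form of the account in [2, Theorem 8].

\medskip
\noindent\textbf{Lemma 2.1.}
\emph{Let $n$ be even and $1\le k\le n$. If $Z$ is an $(n+1)\times k$ matrix
with entries in $[-1,1]$, then}
\[
\det(Z^TZ)\le(n+k)\,n^{k-1}.
\]

\noindent\textbf{Proof.}
By the Cauchy--Binet formula, $\det(Z^TZ)$ is the sum of the squares of the
$k\times k$ minors of $Z$. Each minor is affine in any single entry, so the sum
is convex in that entry. We can therefore replace the entries one at a time by
$1$ or $-1$ without decreasing the determinant. Assume from now on that all
entries are $\pm1$.

We use induction on $k$. For $k=1$ both sides equal $n+1$. For $k\ge2$ we may
assume that $Z$ has rank $k$, and write
\[
Z^TZ=\begin{pmatrix}M&w\\ w^T&n+1\end{pmatrix}
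\]
with $M$ positive definite of order $k-1$. Then
\[
\det(Z^TZ)=(n+1-w^TM^{-1}w)\det M=n\det M+\det(M-ww^T).
\tag{2.1}
\]
Each entry $w_i$ is a sum of an odd number of signs, so $w_i^2\ge1$. Hence the
diagonal entries of $M-ww^T$ are at most $n$.

The matrix $M-ww^T$ is positive definite on $w^\perp$, so at most one of its
eigenvalues is nonpositive. If there is such an eigenvalue, its determinant is
at most $0$. If there is none, the arithmetic--geometric mean (AM--GM)
inequality for the eigenvalues bounds its determinant by $n^{k-1}$. In both
cases, (2.1) and the induction hypothesis for $M$ give
\[
\det(Z^TZ)\le n\,(n+k-1)\,n^{k-2}+n^{k-1}=(n+k)\,n^{k-1}.
\qquad\square
\]

\section{Normalization and reduction to a geometric mean}

Let $n\ge3$, and let $A$ be as in Theorem 1.1. Put
\[
B=\|A\|_{\max}^{-1}A,\qquad G=4B^TB,\qquad N=n+1.
\]
The entries of $B$ lie in $[0,1]$, the matrix $G$ is positive definite, and
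$\|B^{-1}\|_F^2=4\tr G^{-1}$. The inequality to be proved is therefore
\[
\tr G^{-1}\ge\frac{n^2}{N^2}=\frac1{N^2}+\frac{n-1}{N}.
\tag{3.1}
\]

Let $v_0=\one/\sqrt n$. Choose an orthonormal basis $v_1,\dots,v_{n-1}$ of
$\one^\perp$ that diagonalizes the restriction of the form $x^TGx$ to
$\one^\perp$, and set
\[
\lambda_j=v_j^TGv_j=4\|Bv_j\|_2^2\quad(0\le j\le n-1),
\qquad
\mu=(\lambda_1\cdots\lambda_{n-1})^{1/(n-1)}.
\]
For a unit vector $v$, the Cauchy--Schwarz inequality applied to $G^{1/2}v$ and
$G^{-1/2}v$ gives $(v^TGv)(v^TG^{-1}v)\ge1$, with equality only if $v$ is an
eigenvector of $G$. Summing over the basis and using AM--GM, we get
\[
\tr G^{-1}\ge\sum_{j=0}^{n-1}\frac1{\lambda_j}
\ge\frac1{\lambda_0}+\frac{n-1}{\mu}.
\tag{3.2}
\]

The next lemma shows that $\lambda_0$ and $\mu$ cannot both be large. Let
$\varepsilon=1$ if $n$ is even and $\varepsilon=0$ if $n$ is odd.

\medskip
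\noindent\textbf{Lemma 3.1.}
\emph{We have
\[
\lambda_0+(n^2-1)\mu\le n(N^2-\varepsilon).
\tag{3.3}
\]
If $n$ is odd, then also $\mu\le N$.}
\medskip

\noindent\textbf{Proof.}
Keep the vectors $v_j$ fixed, and for $X\in\mathbb R^{n\times n}$ define
\[
f(X)=4\|Xv_0\|_2^2,
\qquad
g(X)=4\sum_{j=1}^{n-1}\|Xv_j\|_2^2=4\|X\|_F^2-f(X).
\]
Both functions are convex. We have $f(B)=\lambda_0$, and $g(B)\ge(n-1)\mu$ by
AM--GM. It thus suffices to show that $f+Ng\le n(N^2-\varepsilon)$ at $B$, and
that $g\le n^2-1$ at $B$ when $n$ is odd. Since $B$ is a convex combination of
binary matrices, it is enough to check these bounds at a binary matrix $X$.

If $X$ is binary with row sums $r_1,\dots,r_n$, then
$f(X)=\frac4n\sum_ir_i^2$ and $\|X\|_F^2=\sum_ir_i$. Therefore
\begin{align*}
g(X)&=\frac4n\sum_{i=1}^nr_i(n-r_i)
=\frac1n\sum_{i=1}^n\bigl[n^2-(n-2r_i)^2\bigr],\\
f(X)+Ng(X)&=4\sum_{i=1}^nr_i(N-r_i)
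=\sum_{i=1}^n\bigl[N^2-(N-2r_i)^2\bigr].
\end{align*}
For odd $n$, each $n-2r_i$ is odd, so its square is at least $1$. For even $n$
the same holds for $N-2r_i$. Both bounds follow. \hfill$\square$

\medskip
\noindent\textbf{Lemma 3.2.}
\emph{For either parity of $n$,}
\[
\boxed{\tr G^{-1}-\frac{n^2}{N^2}
\ge\frac n{N^4}\Bigl[\varepsilon+(n^2-1)(N-\mu)\Bigr].}
\tag{3.4}
\]

\noindent\textbf{Proof.}
For $x,a>0$ we have $1/x-1/a\ge(a-x)/a^2$, with equality only at $x=a$. Apply
this to $(x,a)=(\lambda_0,N^2)$ and to $(x,a)=(\mu,N)$. With (3.2) and the
expression for $n^2/N^2$ in (3.1), it gives
\[
\tr G^{-1}-\frac{n^2}{N^2}
\ge\frac{N^2-\lambda_0}{N^4}+\frac{(n-1)(N-\mu)}{N^2}.
\tag{3.5}
\]
Since $n^2-1=(n-1)N$, inequality (3.3) can be rewritten as
\[
N^2-\lambda_0\ge n\varepsilon-(n-1)N(N-\mu).
\]
Substitute this into (3.5) and use $(n-1)(N^2-N)=n(n^2-1)$ to obtain (3.4).
\hfill$\square$

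\section{Odd dimensions: \texorpdfstring{$n\ge3$}{n at least 3}}

Let $n$ be odd. By Lemma 3.1 we have $\mu\le N$, so the right side of (3.4) is
nonnegative. This proves (3.1).

Suppose that equality holds in (3.1). Then every inequality leading to (3.4) is
an equality. Equality in (3.5) forces $\lambda_0=N^2$ and $\mu=N$. Equality in
(3.2) forces $\lambda_1=\dots=\lambda_{n-1}=\mu$ and makes every $v_j$ an
eigenvector of $G$. Hence $G=NI+(N^2-N)v_0v_0^T=N(I+J)$, that is,
\[
B^TB=\frac N4(I+J).
\]
In particular $\|B\one\|_2^2=nN^2/4$ and $\|B\|_F^2=nN/2$, so
\[
\sum_{i,j}B_{ij}=\one^TB\one\le\sqrt n\,\|B\one\|_2=\frac{nN}2
=\sum_{i,j}B_{ij}^2.
\]
As $0\le B_{ij}\le1$, every entry of $B$ must be $0$ or $1$. Thus $B$ is an
$S$-matrix.

\section{Even dimensions: \texorpdfstring{$n\ge4$}{n at least 4}}

Let $n$ be even. We apply Lemma 2.1 to a matrix with $n+1$ rows built from $B$.

\medskip
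\noindent\textbf{Lemma 5.1.}
\emph{We have $\mu^{n-1}\le2n^{n-1}$.}
\medskip

\noindent\textbf{Proof.}
Put
\[
R=2B-J,\qquad Z=\begin{pmatrix}R\\ \one^T\end{pmatrix}.
\]
Then $Z$ is an $(n+1)\times n$ matrix with entries in $[-1,1]$, and
\[
Z^TZ=R^TR+n\,v_0v_0^T.
\]
For $j\ge1$ we have $Jv_j=0$, so $Rv_j=2Bv_j$. In the basis
$v_0,\dots,v_{n-1}$, the lower right block of $R^TR$ of order $n-1$ is
therefore $\operatorname{diag}(\lambda_1,\dots,\lambda_{n-1})$. In the same
basis, $Z^TZ$ arises from $R^TR$ by adding $n$ to the upper left entry.
Linearity of the determinant in the first row gives
\[
\det(Z^TZ)=(\det R)^2+n\,\lambda_1\cdots\lambda_{n-1}\ge n\mu^{n-1}.
\]
By Lemma 2.1 with $k=n$, the left side is at most $2n^n$. \hfill$\square$

\medskip
Since $\varepsilon=1$, Lemma 3.2 gives strict inequality in (3.1) as soon as
\[
\mu<n+1+\frac1{n^2-1}.
\tag{5.1}
\]
For $n\ge6$, the first three terms of the binomial expansion show that
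\[
\Bigl(1+\frac1n\Bigr)^{n-1}
\ge1+\frac{n-1}n+\frac{(n-1)(n-2)}{2n^2}
=2+\frac{n^2-5n+2}{2n^2}>2,
\]
so Lemma 5.1 gives $\mu<n+1$. For $n=4$ it gives
\[
\mu^3\le128<130=5^3+3\cdot5^2\cdot\frac1{15}<\Bigl(5+\frac1{15}\Bigr)^3.
\]
Thus (5.1) holds for every even $n\ge4$.

\section{Completion of the proof}

Only the orders $1$ and $2$ and the converse in the equality statement are
left. As before, let $B=\|A\|_{\max}^{-1}A$.

If $n=1$, then $B=(1)$ is an $S$-matrix and equality holds. If $n=2$, then
$0<|\det B|\le1$, because $\det B$ is a difference of two numbers in $[0,1]$.
Also $\|B\|_F^2\ge2|\det B|$ by AM--GM. Hence
\[
\|B^{-1}\|_F^2=\frac{\|B\|_F^2}{(\det B)^2}\ge\frac2{|\det B|}\ge2
>\Bigl(\frac43\Bigr)^2.
\]

Together with Sections 4 and 5, this proves the inequality for all $n$, with
strictness for even $n$, and shows that equality forces $B$ to be an
$S$-matrix. Conversely, let $S$ be an $S$-matrix. Then $\|S\|_{\max}=1$, and
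$S^TS$ has the eigenvalue $(n+1)^2/4$ once and the eigenvalue $(n+1)/4$ with
multiplicity $n-1$. Therefore
\[
\|S^{-1}\|_F^2=\frac4{(n+1)^2}+\frac{4(n-1)}{n+1}=\frac{4n^2}{(n+1)^2},
\]
and every positive multiple of $S$ gives equality. Theorem 1.1 is proved.
\hfill$\square$

\medskip
For large even $n$ the argument gives more than the theorem asks. Combining
(3.2) with Lemma 5.1 directly yields
\[
\|A\|_{\max}^2\,\|A^{-1}\|_F^2>\frac{4(n-1)}{n}\,2^{-1/(n-1)}
=4-\frac{4(1+\ln2)}n+O(n^{-2}),
\]
whereas $4n^2/(n+1)^2=4-8/n+O(n^{-2})$. In even order the inequality therefore
holds with a margin of order at least $1/n$.

\section*{References}

\begin{enumerate}
\item G. Barba, ``Intorno al teorema di Hadamard sui determinanti a valore
massimo,'' \emph{Giornale di Matematiche di Battaglini} \textbf{71} (1933),
70--86.
\item P. Browne, R. Egan, F. Hegarty, and P. \'O Cath\'ain, ``A Survey of the
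Hadamard Maximal Determinant Problem,'' \emph{Electronic Journal of
Combinatorics} \textbf{28} (2021), no.~4, P4.41; arXiv:2104.06756.
\item C.-S. Cheng, ``An Application of the Kiefer--Wolfowitz Equivalence
Theorem to a Problem in Hadamard Transform Optics,'' \emph{The Annals of
Statistics} \textbf{15} (1987), no.~4, 1593--1603.
\item R. Drnov\v{s}ek, ``On the S-matrix Conjecture,'' \emph{Linear Algebra and
its Applications} \textbf{439} (2013), no.~11, 3555--3560; arXiv:1306.6786.
\item H. Ehlich, ``Determinantenabsch\"atzungen f\"ur bin\"are Matrizen,''
\emph{Mathematische Zeitschrift} \textbf{83} (1964), 123--132.
\item E. Frankel and J. Urschel, ``On the Frobenius Norm of the Inverse of a
Non-Negative Matrix,'' \emph{Linear Algebra and its Applications} \textbf{708}
(2025), 193--203; arXiv:2409.04354.
\item M. Harwit and N. J. A. Sloane, \emph{Hadamard Transform Optics}, Academic
Press, New York, 1979.
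\item Y. Li, ``An Independent Proof of the Even-Dimensional S-matrix
Inequality,'' arXiv:2608.29750 (2026).
\item S. E. Payne, ``On Maximizing $\det(A^TA)$,'' \emph{Discrete Mathematics}
\textbf{10} (1974), 145--158.
\item N. J. A. Sloane and M. Harwit, ``Masks for Hadamard Transform Optics, and
Weighing Designs,'' \emph{Applied Optics} \textbf{15} (1976), 107--114.
\item M. Wojtas, ``On Hadamard's Inequality for the Determinants of Order
Non-Divisible by 4,'' \emph{Colloquium Mathematicum} \textbf{12} (1964),
73--83.
\item T. Zhang, ``The A-optimal Design Problem and the S-matrix Conjecture,''
arXiv:2609.20306 (2026).
\end{enumerate}

\end{document}
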